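# The strong circular law for random matrices of given row sum: the optimal range, and arbitrary shuffled rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Vu proved the almost sure circular law for $n\times n$ sign matrices with independent rows of given sum $s$, when $|s|\le(1-\varepsilon)n$. We show that it holds if and only if $n-|s|\to\infty$. This proves a conjecture of Li, Litvak and Yu, with almost sure convergence. More generally, the almost sure circular law holds whenever the rows are independent random permutations of a real vector in which no single coordinate carries a non-vanishing share of the variance. We also show that $0/1$ matrices with a large fixed row sum have an almost sure limiting spectral distribution.

## 1. Introduction

Write $\mu_B$ for the empirical eigenvalue distribution of a square matrix $B$, and $\nu_B$ for its empirical singular value distribution. Let $\mu_{\rm circ}$ be the uniform law on the unit disc. Convergence of measures is weak convergence. Our almost sure statements hold for any joint law of the matrices of different sizes.

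### Previous results

Let $S_n$ have independent rows, each uniform on the vectors in $\{-1,1\}^n$ with sum $s_n$, where $|s_n|<n$. Put $d=(n-|s_n|)/2$. Up to scaling and adding a constant to all entries, this is the $0/1$ matrix with $d$ ones in each row.

* Nguyen and Vu [NV] proved the circular law almost surely for $d\ge\varepsilon n$.
* Li, Litvak and Yu [LLY] proved it in probability for $d\ge\log^{2+\varepsilon}n$. To my knowledge this is the best previous range. They observed that the law fails for bounded $d$ and conjectured that $d\to\infty$ suffices. Their least singular value bound requires $d\ge C\log n$ and has failure probability $O(d^{-1/2})$, which is not summable.

For related models, convergence in probability is known. Rudelson and Tikhomirov [RT] treat sparse i.i.d. matrices of diverging mean degree, and Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef [LLTTY] treat regular digraphs of diverging degree. The bounded-degree versions of these two models are due to Sah, Sahasrabudhe and Sawhney [SSS] and to He and Huang [HH]. Adamczak, Chafaï and Wolff [ACW] shuffle all $n^2$ entries of a centred matrix, assuming that the largest entry is $O(n^{1/(10+\varepsilon)})$ times the root mean square.

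### New results

**Theorem 1.** For each $n\ge2$, let $w=w^{(n)}\in\mathbb R^n$ be non-constant, with mean $\bar w$, and put $\sigma_n^2=\sum_j(w_j-\bar w)^2$. Let the $n$ rows of $A_n$ be independent uniformly random permutations of $w$. If
$$\max_j|w_j-\bar w|=o(\sigma_n),$$
then $\mu_{A_n/\sigma_n}\to\mu_{\rm circ}$ almost surely.

**Corollary 2.** If $n-|s_n|\to\infty$, then the eigenvalue distribution of $S_n/\sqrt{n-s_n^2/n}$ converges to $\mu_{\rm circ}$ almost surely. Otherwise it does not converge to $\mu_{\rm circ}$, even in probability.

**Theorem 3.** There is an absolute constant $d_0$ with the following property. Fix $d\ge d_0$, and let $A_n$ have independent rows, uniform on the $0/1$ vectors with $d$ ones. Then $\mu_{A_n}$ converges almost surely to a deterministic probability measure.

Our method does not give Theorem 3 for small $d$. All three statements follow from the next estimate.

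**Theorem 4.** There is an absolute constant $\alpha_0>0$ with the following property. Let $K\ge1$ and $n\ge n_0(K)$. Let $a\in\mathbb R^n$ satisfy
$$\sum_j a_j=0,\qquad \sum_j a_j^2=1,\qquad \|a\|_\infty\le\alpha_0,$$
and let the rows of $X$ be independent uniformly random permutations of $a$. There is a set $E_n\subset\mathbb C$ of area at most $n^{-2}$, depending only on $a$, such that the following holds for each $z\notin E_n$ with $1/K\le|z|\le K$. With probability at least $1-n^{-10}$, the singular values $t_1\le\dots\le t_n$ of $X-zI$ satisfy
$$t_1\ge e^{-\log^9n},\qquad t_j\ge e^{-C_K\log^3(en/j)}\quad(20n^{2/3}\le j\le n).$$

### Method

Anti-concentration of a single sparse row does not give a summable probability. We instead replace rows one at a time by "short" rows with boundedly many non-zero entries. Each replacement makes a spread approximate null vector ten times more likely, so such a vector was very unlikely at the start. This adapts the lazy-row comparison of Kahn, Komlós and Szemerédi [KKS], which builds on Halász [H].

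We also need approximate null vectors to be spread over a fraction of the coordinates that does not depend on the sparsity. For left vectors we use switchings. For right vectors we use exchangeability and spectral sparsification. The iteration over order statistics is in the spirit of [LLTTY, RT, SSS], and the averaging over rows follows Rudelson and Vershynin [RV].

## 2. Conventions and tools

Sections 3–6 prove Theorem 4. We fix a small absolute constant $\theta\in(0,10^{-3})$, then a large absolute integer $D\ge200$, and set $\alpha_0=(8D)^{-1/2}$. The conditions on $\theta$ and $D$ arise in Lemmas 5–7, and those on $\theta$ do not involve $D$. Constants $C_K,c_K$ depend only on $K$, and $n$ is large in terms of $K$. Put
$$m=\lceil\theta n\rceil,\qquad k_0=\lceil\log^2n\rceil,\qquad M=X-zI.$$

The rows of $X$ are $R_1,\dots,R_n$, and $R$ denotes a generic row. We view $R$ as a uniformly random placement of $n$ labelled *tokens* with values $a_1,\dots,a_n$. Label the tokens in decreasing order of distance from a median $\mathrm{med}$ of $a$, and let $\delta=|a_D-\mathrm{med}|$. Since $1\le\sum_j(a_j-\mathrm{med})^2\le4D\alpha_0^2+n\delta^2$, we have
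$$(2n)^{-1/2}\le\delta\le1.$$
Call an entry of a real vector *special* if it differs by at least $\delta$ from at least $n/2$ entries of that vector. The entries $a_1,\dots,a_D$ are special.

For $x\in\mathbb C^n$, let $\|x\|$ be the Euclidean norm, and let $x_1^*\ge\dots\ge x_n^*$ be the moduli of the coordinates. Define
$$\|x\|_{\rm av}=\frac1n\sum_j|x_j|\le\frac{\|x\|}{\sqrt n},\qquad \operatorname{osc}_k(x)=\inf_{c\in\mathbb C}(x-c\mathbf 1)_k^*.$$

Call row $i$ of a matrix $B$ *$(t,\gamma)$-dependent* if some unit vector $y$ has $\|y^TB\|\le t$ and $|y_i|\ge\gamma$. In that case, let $B'$ be $B$ with row $i$ deleted. Expanding $y^TBx$ gives
$$|(Bx)_i|\le\gamma^{-1}\big(t\|x\|+\|B'x\|\big)\qquad\text{for all }x.\tag{1}$$

We use the following known results.

**(T1) Sparsification** [BSS, Theorem 3.1]. If $V\subset\mathbb R^N$ is a subspace of dimension $r$, there are weights $w_i\ge0$, at most $4r$ of them non-zero, such that $\|v\|^2\le\sum_iw_iv_i^2\le9\|v\|^2$ for all $v\in V$.

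**(T2) Random permutations.** Let $F$ be a real function of a uniform permutation $\pi$ of $N$ objects. The spectral gap of random transpositions [DS] gives
$$\operatorname{Var}F\le\frac1{2N}\sum_{j<l}\mathbb E\big(F(\pi)-F(\pi\circ(j\,l))\big)^2.$$
If each transposition changes $F$ by at most $c$, then $\mathbb P(|F-\mathbb EF|\ge u)\le2e^{-u^2/(2Nc^2)}$. This is Maurey's martingale inequality; see [McD].

**(T3) Counting singular values.** Let $N(t)$ be the number of singular values in $[0,t]$ of an $n\times n$ matrix with independent rows. By interlacing, changing one row changes $N(t)$ by at most one. Hence, by [McD],
$$\mathbb P(|N(t)-\mathbb EN(t)|\ge u)\le2e^{-2u^2/n}.$$

**(T4) Hermitization** [BC, Lemmas 4.1 and 4.3]. Suppose that for almost every $z$, almost surely, $\nu_{X_n-zI}$ converges to a deterministic $\nu_z$ and $\log$ is uniformly integrable for this sequence. Then $\mu_{X_n}$ converges almost surely to the probability measure $\mu$ determined by
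$$\int\log|\zeta-z|\,d\mu(\zeta)=\int\log t\,d\nu_z(t)\quad\text{for almost every }z.$$
If $G_n$ has i.i.d. centred complex Gaussian entries of variance $1/n$, then $\nu_{G_n-zI}$ has a deterministic limit, and the corresponding $\mu$ is $\mu_{\rm circ}$ [BC, Section 4].

## 3. Comparison with a short row

Let $b=\lfloor n/(4D)\rfloor$. Since $a_1,\dots,a_D$ are special, we can greedily choose disjoint sets $B_1,\dots,B_D\subset\{D+1,\dots,n\}$ of size $b$ with $|a_\ell-a_k|\ge\delta$ for all $k\in B_\ell$.

Let $\beta=a_\ell-a_k$, where $\ell$ is uniform in $[D]$ and $k$ is uniform in $B_\ell$. Thus $\delta\le|\beta|\le2$. Let $J,J'$ be independent uniform elements of $[n]$, independent of $\beta$. A *short row* $L$ is a sum of $100$ independent copies of $\beta(e_J-e_{J'})^T$.

**Lemma 5.** If $x\in\mathbb C^n$, $t>0$ and $\operatorname{osc}_m(x)\ge t/\delta$, then for every $c\in\mathbb C$,
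$$\mathbb P(|Rx-c|\le t)\le\frac\theta{20}\,\mathbb P(|Lx|\le nt)+n^{-30}.$$

*Proof.* For $\xi\in\mathbb C$ put $\chi(\zeta)=\exp(i\operatorname{Re}(\bar\xi\zeta)/t)$. Let $Y=\beta(x_J-x_{J'})$, and define
$$\phi(u)=\frac1n\sum_j\chi(ux_j),\qquad g(\xi)=\mathbb E\chi(Y)=\mathbb E|\phi(\beta)|^2\in[0,1].$$

*Step 1.* We show that, uniformly in $\xi$,
$$|\mathbb E\chi(Rx)|\le e\,g(\xi)^{D/2}+O(n^{-33}).\tag{2}$$
Let $\pi(k)$ be the position of token $k$. Independently for each $\ell\le D$, swap token $\ell$ with a uniformly chosen token of $B_\ell$. This preserves the law of $R$. Averaging over the swaps first gives
$$|\mathbb E\chi(Rx)|\le\mathbb E\prod_{\ell\le D}|U_\ell|,\qquad U_\ell=\frac1b\sum_{k\in B_\ell}\chi\big((a_\ell-a_k)(x_{\pi(k)}-x_{\pi(\ell)})\big).$$
Condition on $\pi(1),\dots,\pi(D)$. The conditional mean of $U_\ell$ has modulus at most $b^{-1}\sum_{k\in B_\ell}|\phi(a_\ell-a_k)|+O(1/n)$. A transposition of the other tokens changes $U_\ell$ by at most $4/b$. By (T2), outside an event of probability $e^{-\Omega(n^{1/3})}$, every $U_\ell$ is within $n^{-1/3}$ of its conditional mean. The AM–GM and Cauchy–Schwarz inequalities then give
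$$\prod_\ell|U_\ell|\le(\sqrt g+2n^{-1/3})^D\le e\,g^{D/2}+\big(2(D+1)n^{-1/3}\big)^D.$$
For the last inequality, distinguish whether or not $\sqrt g\ge2Dn^{-1/3}$. This proves (2).

*Step 2.* Now let $\xi$ be a standard Gaussian vector in $\mathbb R^2=\mathbb C$, so that $\mathbb E_\xi\chi(\zeta)=e^{-|\zeta|^2/(2t^2)}$. We show that if $D$ is large in terms of $\theta$, then
$$\mathbb E_\xi g^{D/2}\le\frac{\theta}{100}\mathbb E_\xi g^{100}.\tag{3}$$
The function
$$\psi(\xi)=\sqrt{1-g(\xi)}=\sqrt2\,\big\|\sin\big(\operatorname{Re}(\bar\xi Y)/(2t)\big)\big\|_{L^2}$$
is even, continuous and subadditive, and $\psi(0)=0$. The hypothesis gives $\mathbb P(|Y|\ge t)\ge\theta$, so $\mathbb E_\xi\psi^2\ge\theta(1-e^{-1/2})\ge\theta/3$. Define $r$ by $\mathbb P(|\xi|>r)=e^{-r^2/2}=\theta/6$. Then $\psi\ge\sqrt{\theta/6}$ somewhere in the disc of radius $r$.

Take an integer $N\ge1$, and put $\lambda=\sqrt{\theta/6}/(3N)$ and $Z=\{\psi\le\lambda\}$. By continuity there are points $\xi_1,\dots,\xi_N$ in that disc with $\psi(\xi_l)=3l\lambda$. On $Z+\xi_l$ we have $|\psi-3l\lambda|\le\lambda$. These translates are therefore disjoint, and $g\ge1/2$ on each of them.

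Since $Z=-Z$, each translate has Gaussian measure at least $e^{-r^2/2}\mathbb P(\xi\in Z)$. Indeed, symmetrizing the ratio of Gaussian densities gives $e^{-|\xi_l|^2/2}\cosh\langle\xi,\xi_l\rangle$. Hence
$$N\frac\theta6\,\mathbb P(\xi\in Z)\le2^{100}\,\mathbb E_\xi g^{100}.$$
Off $Z$ we have $g\le1-\lambda^2$. Thus
$$\mathbb E_\xi g^{D/2}\le\Big(\frac{6\cdot2^{100}}{N\theta}+(1-\lambda^2)^{D/2-100}\Big)\mathbb E_\xi g^{100}.$$
Choosing $N$ and then $D$ proves (3).

*Step 3.* We have
$$\mathbb P(|Rx-c|\le t)\le e^{1/2}\,\mathbb Ee^{-|Rx-c|^2/(2t^2)}\le e^{1/2}\,\mathbb E_\xi|\mathbb E\chi(Rx)|,$$
while
$$\mathbb E_\xi g^{100}=\mathbb Ee^{-|Lx|^2/(2t^2)}\le\mathbb P(|Lx|\le nt)+e^{-n^2/2}.$$
Combine these with (2), (3) and $e^{3/2}<5$. ∎

## 4. Approximate null vectors are spread

### Left vectors

**Lemma 6.** Let $B$ be an $n\times n$ matrix with independent rows. Suppose each row is a uniformly random permutation of a real vector with at least $100$ special entries; the vectors may differ between rows. With probability $1-O(n^{-36})$ the following holds for every integer $1\le s\le\theta n$. If $y\in\mathbb R^n$ has at most $4s$ non-zero coordinates and $y_s^*\ge1$, then more than $5s$ coordinates of $y^TB$ have modulus at least $\delta/2$.

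*Proof.* Fix sets of rows $T\subset S$ and a set of columns $F$, with $|T|=s$, $|S|=4s$ and $|F|=5s$. Let $\mathcal E$ be the event that some $y\in\mathbb R^S$ has $|y_i|\ge1$ on $T$ and $|(y^TB)_j|<\delta/2$ for all $j\notin F$.

Mark $100$ special tokens in each row of $T$, and reveal their positions in turn. Call a marked token *fresh* if its column is outside $F$ and contains no earlier marked token. Each marked token fails to be fresh with conditional probability at most $105s/(n-100)\le200s/n$. So the event $\mathcal E_0$ that fewer than $50s$ are fresh has probability at most
$$2^{100s}(200s/n)^{50s}=(800s/n)^{50s}.$$

For each configuration in $\mathcal E\setminus\mathcal E_0$, fix a witness $y$ and select $50s$ fresh tokens. Swap each selected token with a token of its own row whose value differs from it by at least $\delta$. We require the $100s$ columns involved to be distinct and outside $F$. There are at least $(n/2-105s)^{50s}\ge(n/4)^{50s}$ ways to do this.

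In the resulting matrix $B'$, the columns involved satisfy $|(y^TB')_j|>\delta/2$. All other columns outside $F$ satisfy $|(y^TB')_j|<\delta/2$. So, given $B'$, the set of columns involved is determined by the region containing $y$ in the arrangement of hyperplanes $(y^TB')_j=\pm\delta/2$, $j\notin F$, in $\mathbb R^S$. The number of regions is at most $\sum_{i\le4s}\binom{2n}i\le(en/s)^{4s}$.

To undo the swaps, it remains to specify the selected tokens and their original columns. This can be done in at most $2^{100s}(100s)^{50s}$ ways. Double counting gives
$$\mathbb P(\mathcal E\setminus\mathcal E_0)\le(en/s)^{4s}(1600s/n)^{50s}.$$
There are at most $(en/s)^{10s}$ triples $(T,S,F)$. The failure probability for a given $s$ is thus at most $(Cs/n)^{36s}$, with $C$ a numerical constant. For small $\theta$, the sum over $s\le\theta n$ is $O(n^{-36})$. ∎

### Right vectors

**Lemma 7.** Let $k_0\le s\le\theta n$ be an integer, and put
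$$f=\Big\lfloor\frac s{\log(n/s)}\Big\rfloor,\qquad h=\frac12\min(\delta,1/K),\qquad\tau=\frac h3\sqrt{f/n}.$$
With probability at least $1-e^{-s}$ the following holds. If $c\in\mathbb C$, and $u\in\mathbb C^n$ has at most $s+f$ non-zero coordinates and $u_s^*\ge1$, then more than $f$ coordinates of $Mu-c\mathbf 1$ have modulus greater than $\tau$.

*Proof.* Note that $1\le f\le s$ and $(en/f)^f\le e^{2s}$. Put $p=s+2f\le3s$. For $p$-element sets $S,Z\subset[n]$, let $\mathcal E(S,Z)$ be the event that there are $c\in\mathbb C$ and $u$ supported on $S$, with $u_s^*\ge1$, such that $v=Xu-c\mathbf 1$ satisfies
$$|v_i|\le\tau\ \text{ for all }i\notin Z,\qquad |v_i|\ge h\ \text{ for at least }s-f\text{ indices }i.$$
Suppose the conclusion fails for $(u,c)$. Choose $S$ containing the support of $u$ and the at most $f$ exceptional coordinates. Since $|z|-\tau\ge h$, the event $\mathcal E(S,S)$ occurs.

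The law of $X$ is invariant under separate permutations of rows and of columns. So $\mathbb P(\mathcal E(S,Z))$ depends on neither $S$ nor $Z$. Fix one set $S$, and let $\mathcal Z=\{Z:\mathcal E(S,Z)\text{ occurs}\}$. The failure probability is at most
$$\sum_{S'}\mathbb P(\mathcal E(S',S'))=\sum_Z\mathbb P(\mathcal E(S,Z))=\mathbb E|\mathcal Z|.$$

*Step 1: a few rows control the others.* Let $V$ be the complex span of $\mathbf 1$ and the columns of $X$ indexed by $S$. For $Z\in\mathcal Z$, apply (T1) to the real span of these vectors restricted to $Z^c$. Testing on $\mathbf 1$ shows that the weights sum to at most $9n$. We obtain a set $I_Z\subset Z^c$ with $|I_Z|\le4(p+1)$ and
$$\sum_{i\notin Z}|v_i|^2\le9n\max_{i\in I_Z}|v_i|^2\qquad(v\in V).$$

Let $I$ be a uniformly random subset of $[n]$, independent of $X$. Call $Z\in\mathcal Z$ *compatible* if $I_Z\subset I$ and $Z\cap I=\emptyset$. (This random splitting is borrowed from proofs of set-pair inequalities.) Then
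$$\mathbb E|\mathcal Z|\le2^{5p+4}\,\mathbb E\,\#\{\text{compatible }Z\}.\tag{4}$$
Since $9n\tau^2=fh^2$, each compatible $Z$ has the following property:
$$v\in V,\ \ \max_{i\in I}|v_i|\le\tau\quad\Longrightarrow\quad\#\{i\notin Z:|v_i|\ge h\}\le f.\tag{5}$$

*Step 2: there are few compatible sets.* Let $Z$ and $Z'$ both be compatible. Apply (5) to the vector $v$ witnessing $Z'$. It has at least $s-f$ coordinates of modulus at least $h$. All of them lie in $Z'$, and at most $f$ lie outside $Z$. Hence $|Z'\setminus Z|\le4f$. The number of compatible sets is therefore always at most
$$2^p(en/f)^{4f}\le2^pe^{8s}.\tag{6}$$

*Step 3: one row.* Fix $c$, and fix $u$ supported on $S$ with $u_s^*\ge1$. We claim that
$$\mathbb P(|Ru-c|\ge h)\ge q:=\tfrac1{32}\min(1,Ds/n).\tag{7}$$
Take $s'=\min(s,\lfloor n/(2D)\rfloor)$ positions where $|u_j|\ge1$, and pair them with distinct positions outside $S$. Call a pair *active* if its two entries of $R$ differ by at least $\delta$.

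For $\ell\le D$, the probability that token $\ell$ occupies one of the $s'$ positions and its pair is active is at least $s'/(2n)$. Two such events occur together with probability at most $(s'/n)^2$. By Bonferroni's inequality, some pair is active with probability at least $Ds'/(4n)\ge2q$. On this event, swapping the entries of the first active pair is a measure-preserving involution. It changes $Ru$ by at least $\delta\ge2h$ in modulus, which proves (7).

*Step 4: a compatible set rarely exists.* Condition on $I$ and on the rows indexed by $I$. Except with probability $e^{-n/18}$, we have $|I^c|\ge n/3$. A compatible set can exist only if there is a pair $(u,c)$ as in Step 3 with $|R_iu-c|\le\tau$ for all $i\in I$. Fix one such pair, using only the conditioned data.

If a compatible set exists, (5) shows that at most $p+f\le4s$ rows satisfy $|R_iu-c|\ge h$. By (7), the rows outside $I$ satisfy this independently, each with probability at least $q$. For small $\theta$ and large $D$ we have $qn/3\ge8s$. Chernoff's inequality bounds the conditional probability by $e^{-qn/24}$.

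Together with (4) and (6), this gives
$$\mathbb E|\mathcal Z|\le2^{18s+4}e^{8s}\big(e^{-n/18}+e^{-\min(n,Ds)/768}\big)\le e^{-s},$$
provided $1/\theta$ and $D$ exceed a numerical constant. ∎

### Iteration

For $0\le j\le k_0$, let $M_j$ be $M$ with its first $j$ rows replaced by independent short rows. The replaced rows carry no shift by $z$, and $M_0=M$.

**Proposition 8.** For a suitable $C_K\ge10$, put
$$H(k)=\exp\Big(C_K\log^2\frac nk\,\log\frac n{\delta k}\Big).$$
For each $0\le j\le k_0$, each of the following statements holds with probability at least $1-n^{-30}$:
$$y_k^*\le H(k)\big(y_m^*+\|y^TM_j\|_{\rm av}\big)\quad\text{for all }y\in\mathbb C^n,\ 1\le k\le\theta n;\tag{L}$$
$$\operatorname{osc}_k(x)\le H(k)\big(\operatorname{osc}_m(x)+\|Mx\|_{\rm av}\big)\quad\text{for all }x\in\mathbb C^n,\ k_0\le k\le\theta n.\tag{R}$$

*Proof.* We first prove a norm bound. For $x\in\{\pm1\}^n$ we can write $Rx=2\sum_ka_k(\epsilon_k-\mathbb E\epsilon_k)$, where the $\epsilon_k$ are the indicators of a uniform subset of fixed size. These indicators are negatively associated [JP]. Separate the positive and negative $a_k$ by Cauchy–Schwarz, and apply Hoeffding's lemma to each part. This gives $\mathbb Ee^{\lambda Rx}\le e^{\lambda^2}$ for real $\lambda$. Hence $\mathbb P(y^TXx\ge4n)\le e^{-4n}$ for sign vectors $x,y$.

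Take a union bound over sign vectors, and split complex vectors into real and imaginary parts. With probability at least $1-e^{-2n}$, both $\|Xv\|_{\rm av}$ and $\|v^TX\|_{\rm av}$ are at most $8\|v\|_\infty$ for all $v\in\mathbb C^n$. Short rows have $\ell_1$ norm at most $400$, so on this event
$$\|Mv\|_{\rm av},\ \|v^TM_j\|_{\rm av}\le(408+K)\|v\|_\infty.\tag{8}$$

*Proof of (L).* Except with probability $O(n^{-50})$, fewer than $50$ of the $200$ indices defining a short row repeat an earlier index. Then at least $100$ indices occur exactly once, so the row has $100$ special entries. Given its multiset of entries, a short row is uniformly permuted. So Lemma 6 applies conditionally to $M_j$ with the diagonal shift removed. Assume its conclusion and (8).

Let $s\le\theta n$, and let $v$ be the restriction of $y$ to its $2s$ largest coordinates. One of $\operatorname{Re}v$ and $\operatorname{Im}v$ has $\lceil s/2\rceil$ coordinates of modulus at least $y_s^*/\sqrt2$. Apply Lemma 6 to it with parameter $\lceil s/2\rceil$. The diagonal shift affects only coordinates in the support of $v$. Hence at least $s/2$ coordinates of $v^TM_j$ have modulus at least $\delta y_s^*/3$. By (8),
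$$y_s^*\le\frac{6n}{\delta s}\Big((408+K)y_{2s}^*+\|y^TM_j\|_{\rm av}\Big).$$
Iterate from $s=k$ until the index is at least $m$. This takes $O(\log(n/k))$ steps and gives (L).

*Proof of (R).* Assume (8) and the conclusion of Lemma 7 for all $k_0\le s\le\theta n$. Fix $c$, and let $u$ be the restriction of $x-c\mathbf 1$ to its $s+f$ largest coordinates. Since $M\mathbf 1=-z\mathbf 1$, Lemma 7 and (8) give
$$(x-c\mathbf 1)_s^*\le\frac n{f\tau}\Big((408+K)(x-c\mathbf 1)_{s+f}^*+\|Mx\|_{\rm av}\Big).$$
For $s\ge k$, the factor lost in one step is $(n/(\delta k))^{O_K(1)}$. Each step multiplies $s$ by at least $1+1/(2\log(n/k))$, so $O(\log^2(n/k))$ steps reach $m$. Take the infimum over $c$. ∎

## 5. The least singular value

Consider the $k_0\times k_0$ matrices $B$ with zero row sums whose first $k_0-1$ columns have entries in $\{a_1,\dots,a_n\}$. There are at most $n^{k_0^2}$ of them. Let $E_n$ be the set of points within $n^{-k_0^2}$ of an eigenvalue of one of them. Its area is at most $n^{-2}$. For $z\notin E_n$, each such $B$ has $|\det(B-zI)|\ge n^{-k_0^3}$ and $\|B-zI\|\le n$. Hence
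$$\|(B-zI)^{-1}\|\le n^{k_0^3+k_0}.$$

Given $x$ and $c$, let $S$ index the $k_0-1$ largest coordinates of $x-c\mathbf 1$. Let $x'$ equal $x$ on $S$ and $c$ elsewhere. Let $T$ consist of $S$ and one more index, listed last. Then $(Mx')_T=(B-zI)x'_T$ for one of the matrices above. Also
$$\|x'\|\le\sqrt n\|x_T'\|,\qquad \|x-x'\|\le\sqrt n\,(x-c\mathbf 1)^*_{k_0},\qquad \|M\|\le\sqrt n+K.$$
It follows that
$$\|x\|\le e^{O(\log^7n)}\big(\operatorname{osc}_{k_0}(x)+\|Mx\|\big).\tag{9}$$

Put $\rho=e^{-\log^8n}$, and call a unit vector $x$ *spread* if $\operatorname{osc}_m(x)\ge\rho$. Note that $H(k)\le e^{O_K(\log^3n)}$ for all $k$. So (9) and (R) imply that every unit vector with $\|Mx\|\le\rho$ is spread.

Let $\mathcal S_j(t)$ be the event that $\|M_jx\|\le t$ for some spread $x$, and let $p_j(t)$ be its probability. We have shown that
$$\mathbb P(t_1\le t)\le p_0(t)+n^{-30}\qquad(t\le\rho).\tag{10}$$

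**Lemma 9.** Let $\Lambda=e^{\log^4n}$. If $j<k_0$ and $0<\Lambda t\le\rho$, then
$$p_j(t)\le\tfrac1{10}\,p_{j+1}(\Lambda t)+n^{-29}.$$

*Proof.* Put $\gamma=1/(2\sqrt nH(1))$. On $\mathcal S_j(t)$ there is a unit vector $y$ with $\|y^TM_j\|\le t$. If (L) holds, then $y_m^*\ge2\gamma-t\ge\gamma$. In that case at least $m-j\ge\theta n/2$ rows of index greater than $j$ are $(t,\gamma)$-dependent.

The law of $M_j$ and the event $\mathcal S_j(t)$ are invariant under simultaneous permutations of the rows and columns with indices greater than $j$. Therefore
$$p_j(t)\le n^{-30}+\frac2\theta\,\mathbb P\big(\mathcal S_j(t),\ \text{row }j+1\text{ is }(t,\gamma)\text{-dependent}\big).\tag{11}$$

Let $M'$ be $M_j$ with row $j+1$ deleted. Let $\mathcal A$ be the event that $\|M'x\|\le t$ for some spread $x$. On $\mathcal A$, choose such an $x$ as a function of $M'$ alone. By (1), the event in (11) implies $\mathcal A$ and
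$$|R_{j+1}x-zx_{j+1}|\le2t/\gamma.$$
Since $2t/(\gamma\delta)\le\Lambda t\le\rho$, Lemma 5 applies conditionally on $M'$. The probability on the right of (11) is thus at most
$$\frac\theta{20}\,\mathbb P\big(\mathcal A,\ |Lx|\le2nt/\gamma\big)+n^{-30},$$
where $L$ is an independent short row.

Inserting $L$ into $M'$ as row $j+1$ gives a copy of $M_{j+1}$. On the last event this copy satisfies $\|M_{j+1}x\|\le t+2nt/\gamma\le\Lambda t$, with $x$ spread. So that event has probability at most $p_{j+1}(\Lambda t)$. ∎

Apply Lemma 9 a total of $k_0$ times, starting from $t=\rho\Lambda^{-k_0}\ge e^{-\log^9n}$. With (10), this gives
$$\mathbb P\big(t_1\le e^{-\log^9n}\big)\le10^{-k_0}+3n^{-29}.\tag{12}$$

## 6. The other small singular values

We need two elementary lemmas.

**Lemma 10.** Let $k\ge1$, and let $x$ be a standard complex Gaussian vector in a subspace of $\mathbb C^n$ of dimension at least $9k$. Then $\operatorname{osc}_k(x)\ge0.1\sqrt{k/n}$ with probability at least $0.99$.

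*Proof.* Let $P$ be the orthogonal projection onto the subspace. The variances $v_{jl}=\mathbb E|x_j-x_l|^2$ are at most $2$, and
$$\sum_{j,l}v_{jl}=2n\operatorname{tr}P-2\cdot\mathbf 1^TP\mathbf 1\ge16nk.$$
By averaging, some matching of $\lfloor n/2\rfloor$ pairs has total variance at least $8k$. Its pairs with variance below $8k/n$ contribute at most $4k$. So we can select $2k$ disjoint pairs, each with variance at least $8k/n$.

A selected pair has $|x_j-x_l|<0.2\sqrt{k/n}$ with probability at most $0.005$. By Markov's inequality, with probability at least $0.99$ there are $k$ selected pairs with $|x_j-x_l|\ge0.2\sqrt{k/n}$. For every $c$, each of these pairs has a coordinate at distance at least $0.1\sqrt{k/n}$ from $c$. ∎

**Lemma 11.** Let $U\subset[n]$ have size $N\ge2$, and let $b\in\mathbb R^N$ have sum zero. Let the row vector $Y$ be a uniformly random permutation of $b$ on $U$, and zero elsewhere. Fix a complex row vector $v$ and a Hermitian matrix $Q$ with $0\preceq Q\preceq I$. Then $F=(Y+v)Q(Y+v)^*$ satisfies
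$$\mathbb EF=vQv^*+\frac{\|b\|^2}{N-1}\operatorname{tr}(QP_U),\qquad\operatorname{Var}F\le16\|b\|_\infty^2(2\|b\|+\|v\|)^2,$$
where $P_U$ is the orthogonal projection onto the sum-zero vectors supported on $U$.

*Proof.* The formula for the mean follows from $\mathbb EY=0$ and $\mathbb EY^TY=\|b\|^2P_U/(N-1)$. Put $g_j=|(Q(Y+v)^*)_j|+|Y_j|$, so that $\|g\|\le2\|b\|+\|v\|$. Swapping positions $j$ and $l$ adds $(Y_l-Y_j)(e_j-e_l)^T$ to $Y$. This changes $F$ by at most $4\|b\|_\infty(g_j+g_l)$. Now apply (T2). ∎

Let $N(t)$ count the singular values of $M$ in $[0,t]$.

**Proposition 12.** For each integer $n^{2/3}\le k\le\theta n$, there is a deterministic $\eta\ge e^{-C_K\log^3(n/k)}$ such that $\mathbb P(N(\eta)\ge9k)\le1/2$.

*Proof.* Write $\kappa=k/n$. Let $r$ be the first row of $M$, and let $M'$ consist of the other rows. For the value of $\eta$ chosen below, we use two subspaces.

* $W$ is a subspace of dimension $N(\eta)$ on which $\|y^TM\|\le\eta\|y\|$.
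* $W'$ is the span of the eigenvectors of $M'^*M'$ with eigenvalue at most $\eta^2$. It is independent of $r$, and $\dim W'\ge N(\eta)$.

Let $P$ and $Q$ be the orthogonal projections onto $W$ and $W'$. Row $i$ is $(\eta,\sqrt{P_{ii}})$-dependent whenever $P_{ii}>0$. The constant $c_K$ separating the two cases is fixed in Case 1.

*Case 1: $\delta<c_K\kappa^2$.* Take $\eta=\kappa/8$. If $N(\eta)\ge9k$, then at least $k/2$ indices have $P_{ii}\ge\kappa/2$. If row $1$ is $(\eta,\sqrt{\kappa/2})$-dependent, then (1) gives $rQr^*\le8\eta^2/\kappa=\kappa/8$. By symmetry between the indices,
$$\mathbb P(N(\eta)\ge9k)\le\frac2\kappa\,\mathbb P\big(\operatorname{tr}Q\ge9k,\ rQr^*\le\kappa/8\big).$$

Condition on $M'$ and on the positions of tokens $1,\dots,D$ in the first row. Let $b$ be $(a_{D+1},\dots,a_n)$ with its mean subtracted. Then $r=Y+v$ as in Lemma 11, with
$$\|b\|_\infty\le2\delta,\qquad\tfrac34=1-2D\alpha_0^2\le\|b\|^2\le1,\qquad\|v\|\le K+2.$$
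Also $\operatorname{tr}(QP_U)\ge\operatorname{tr}Q-D-1$. So when $\operatorname{tr}Q\ge9k$, the variable $rQr^*$ has conditional mean at least $\kappa$ and conditional variance $O_K(\delta^2)$. Chebyshev's inequality gives $\mathbb P(N(\eta)\ge9k)=O_K(\delta^2/\kappa^3)$. This is at most $1/2$ for small $c_K$.

*Case 2: $\delta\ge c_K\kappa^2$.* Put $H=H(k)$ and $\eta=H^{-6}$. Then
$$(\delta\kappa)^{-10}\le H\le e^{O_K(\log^3(n/k))}.$$
Let $\mathcal G$ be the event that $N(\eta)\ge9k$ and that (L) and (R) hold for $M$.

We claim that on $\mathcal G$ at least $m/2$ rows are $(\eta,H^{-2})$-dependent. Suppose not, and let $y$ be a standard complex Gaussian vector in $W$. Each row $i$ that is not dependent has $\mathbb E|y_i|\le H^{-2}$. Such rows account for at least half of the $m$ largest coordinates, so $\mathbb Ey_m^*\le2H^{-2}/\theta$. Also $\mathbb E\|y^TM\|_{\rm av}\le\eta$. Lemma 10 and (L) give
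$$0.099\sqrt\kappa\le\mathbb Ey_k^*\le\frac3{\theta H}.$$
This contradicts $H\ge\kappa^{-10}$ and $\kappa\le\theta<10^{-3}$, proving the claim.

Let $\mathcal B$ be the event that $\mathcal G$ holds and row $1$ is $(\eta,H^{-2})$-dependent. By symmetry, $\mathbb P(\mathcal G)\le(2/\theta)\mathbb P(\mathcal B)$.

Given $M'$, sample a standard complex Gaussian vector $x$ in $W'$, independently of $r$. Fix a matrix in $\mathcal B$. By (1), $\mathbb E_x|rx|^2\le4H^{-8}$, and therefore $\mathbb E_x\|Mx\|_{\rm av}\le3H^{-4}$. By Lemma 10 and Markov's inequality, with probability at least $1/2$ over $x$,
$$\operatorname{osc}_k(x)\ge0.1\sqrt\kappa,\qquad\|Mx\|_{\rm av}\le30H^{-4},\qquad|rx|\le20H^{-4}.$$
By (R), these inequalities imply
$$\operatorname{osc}_m(x)\ge H^{-2},\qquad|R_1x-zx_1|\le\delta H^{-2}.$$
Since $x$ is independent of $R_1$, Lemma 5 bounds the unconditional probability of this last event by $\theta/20+n^{-30}$. Hence $\mathbb P(\mathcal B)\le\theta/10+2n^{-30}$, and $\mathbb P(N(\eta)\ge9k)\le1/5+o(1)$. ∎

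**Proof of Theorem 4.** Let $\eta_k$ be the threshold from Proposition 12. Applying (T3) with $u=k/2$ gives first $\mathbb EN(\eta_k)\le9.5k$, and then
$$\mathbb P(N(\eta_k)\ge10k)\le2e^{-n^{1/3}/2}.$$
So with probability at least $1-2ne^{-n^{1/3}/2}$, we have $t_{10k}>\eta_k$ for all $n^{2/3}\le k\le\theta n$. For $20n^{2/3}\le j\le\theta n$, take $k=\lfloor j/10\rfloor$. For larger $j$, use monotonicity of $t_j$. Together with (12), this proves the theorem. ∎

## 7. The limit theorems

Let $A_n$ be built from $w$ as in Theorem 1, and put
$$a=\frac{w-\bar w\mathbf 1}{\sigma_n},\qquad X_n=\frac{A_n-\bar w\mathbf 1\mathbf 1^T}{\sigma_n}.$$
Both $X_n$ and $A_n/\sigma_n$ preserve the line $\mathbb C\mathbf 1$, and they induce the same map on the quotient. Their spectra therefore differ in at most one eigenvalue, and it suffices to study $X_n$.

**Lemma 13.** Suppose that $\|a\|_\infty\le\alpha_0$ for large $n$, and that $\mathbb E\nu_{X_n-zI}$ converges to a probability measure $\nu_z$ for every $z$. Then the hypotheses of (T4) hold.

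*Proof.* By (T3) at rational $t$ and the Borel–Cantelli lemma, $\nu_{X_n-zI}\to\nu_z$ almost surely.

The areas of the sets $E_n$ are summable, so almost every $z$ lies in only finitely many of them. We also exclude $0$ and the countably many possible eigenvalues of the matrices $X_n$. For each remaining $z$, the bounds of Theorem 4 hold almost surely for all large $n$. Moreover $\int t^2\,d\nu_{X_n-zI}\le(1+|z|)^2$. So almost surely, for large $n$,
$$\int\log^2t\,d\nu_{X_n-zI}\le(1+|z|)^2+\frac{20\log^{18}n}{n^{1/3}}+\frac{C_z}n\sum_{j=1}^n\log^6\frac{en}j=O_z(1).$$
This gives uniform integrability of $\log$. ∎

**Proof of Theorem 1.** Here $\|a\|_\infty\to0$. By Lemma 13 and (T4), it suffices to show that $\mathbb E\nu_{X_n-zI}$ has the same limit as $\mathbb E\nu_{G_n-zI}$.

Fix $\eta>0$, and replace the rows of $X_n$ by those of $G_n$ one at a time. If a matrix $B$ has $i$-th row $r$ and remaining rows $B'$, then
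$$\det(B^*B+\eta^2I)=\det(B'^*B'+\eta^2I)\,\big(1+\eta^{-2}rQr^*\big),$$
where $Q=\eta^2(B'^*B'+\eta^2I)^{-1}$ satisfies $0\preceq Q\preceq I$. When $r$ is row $i$ of $X_n-zI$, Lemma 11 gives
$$\mathbb E\big|rQr^*-|z|^2Q_{ii}-n^{-1}\operatorname{tr}Q\big|=O_z\big(\|a\|_\infty+n^{-1/2}\big).$$
The same bound holds for row $i$ of $G_n-zI$. In that case the conditional mean of $rQr^*$ is exactly $|z|^2Q_{ii}+n^{-1}\operatorname{tr}Q$, and its conditional variance is $O_z(1/n)$.

The map $u\mapsto\log(1+u/\eta^2)$ is Lipschitz on $[0,\infty)$. Summing over the rows and dividing by $n$ gives
$$\int\log(t^2+\eta^2)\,d\big(\mathbb E\nu_{X_n-zI}-\mathbb E\nu_{G_n-zI}\big)\to0.$$
Both sequences of measures have bounded second moments. They are therefore tight, and these integrals pass to subsequential limits. The integrals for all $\eta>0$ determine a probability measure on $[0,\infty)$, because differentiating in $\eta$ gives the Stieltjes transform of $t^2$ on the negative axis. So the two limits agree. ∎

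**Proof of Corollary 2.** For a sign vector $w$ with sum $s_n$, we have $\sigma_n^2=n-s_n^2/n\ge n-|s_n|$ and $|w_j-\bar w|\le2$. Theorem 1 gives the first assertion.

For the converse we use the zero-column obstruction noted in [LLY]. Pass to a subsequence on which $n-|s_n|=2d$ is constant. Then $S_n=\pm(\mathbf 1\mathbf 1^T-2A)$, where $A$ is a $0/1$ matrix with $d$ ones in each row. The expected fraction of zero columns of $A$ is $(1-d/n)^n\to e^{-d}$, and $\operatorname{rank}S_n\le\operatorname{rank}A+1$. So the expected eigenvalue distribution has mass at least $e^{-d}-o(1)$ at $0$. It cannot converge to $\mu_{\rm circ}$. ∎

**Proof of Theorem 3.** Here $\sigma_n^2=d(1-d/n)\to d$ and $\|a\|_\infty\le1/\sigma_n$. Take $d_0=2/\alpha_0^2$. By Lemma 13, it suffices to show that $\mathbb E\nu_{X_n-zI}$ converges.

Let $A^{(\Delta)}$ be $A_n$ with every column containing more than $\Delta$ ones set to zero. Then $\operatorname{rank}(A_n-A^{(\Delta)})\le dn/\Delta$ and $\|A^{(\Delta)}\|\le\sqrt{d\Delta}$.

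In the digraph of $A_n$, the neighbourhood of any fixed radius around a vertex converges in law to that of a random directed tree. This follows from breadth-first exploration: every vertex has $d$ out-edges, the numbers of newly discovered in-edges are asymptotically independent Poisson variables of mean $d$, and a collision has probability $o(1)$.

A diagonal entry of a fixed word in $A^{(\Delta)}$ and its transpose is a bounded function of such a neighbourhood. So the expected normalized trace of every word converges. By the moment method, $\mathbb E\nu_{A^{(\Delta)}/\sigma_n-zI}$ converges.

By interlacing, the distribution function of this measure differs from that of $\mathbb E\nu_{X_n-zI}$ by at most $d/\Delta+1/n$. Since $\Delta$ is arbitrary, $\mathbb E\nu_{X_n-zI}$ is Cauchy in the Lévy metric, and so it converges. ∎
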